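# A SHORT PROOF THAT BOSONISATIONS ARE QUASI-∗ HOPF ALGEBRAS

Claude

*Autonomous unpublished manuscript*

**Abstract** We give a short proof of Majid's theorem that the bosonisation of a ∗-braided group by a real-quasitriangular Hopf ∗-algebra is a quasi-∗ Hopf algebra. Multiplied on the right by $\mathcal R_{21}$, the coproduct takes a left-right symmetric form from which the ∗-axiom can be read off. No conjugate braided group or second bosonisation is needed. The same formula shows that bosonisation commutes with twisting. We also give a direct proof of unitarity of the fundamental representations.

## 1 Introduction

The $q$-Poincaré enveloping algebras are semidirect products, or *bosonisations*, $B\rtimes H$ of a braided group $B$ of momenta by a quantum group $H$ of rotations and dilations. They are naturally ∗-algebras, but ∗ does not in general commute with their coproduct. Majid [1] found what is true instead:

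$$(*\otimes *)\circ\Delta\circ *=\mathcal R^{-1}(\tau\circ\Delta(\ ))\mathcal R ,$$

where $\tau$ is transposition and $\mathcal R$ is the quasitriangular structure of $H$. This is the characteristic axiom of a *quasi-∗ Hopf algebra*. That it holds for bosonisations [1, Corollary 2.7] is the title result of that paper and the main theorem below. It was used for the $q$-conformal algebra in [2], and a categorical setting for such ∗-structures was developed in [3].

The proof in [1], which is the only one we have found, compares both sides with a third coproduct. One forms the co-opposite braided group in the category with inverse braiding and bosonises it. One then shows by a five-step computation that the resulting coproduct is $\mathcal R^{-1}(\tau\circ\Delta)\mathcal R$, and by a separate computation that it is $(*\otimes*)\circ\Delta\circ*$.

In Section 2 we remove the third coproduct altogether. A single commutation gives

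$$(\Delta b)\,\mathcal R_{21}=(b_{\underline1}\otimes1)\,\mathcal R_{21}\,(1\otimes b_{\underline2}),\qquad b\in B .$$

The operation $\tau\circ(*\otimes*)$ reads the right hand side backwards and fixes its middle factor. It therefore just replaces $b$ by $b^*$, and this is the required axiom. The formula is not itself new: a transposed version occurs, in components, midway through the computation in [1, Proposition 2.3]. Related uses of $\mathcal R$ to untangle braided tensor products are in [4], and self-adjoint twists relating $\Delta$ to ∗ appear in [5]. Our contribution is to apply ∗ at this point, where nothing remains to be computed.

The remaining sections treat the other principal general results of [1], and are not needed for the main theorem. In Section 3 we deduce the twisting theorem [1, Theorem 2.8] and its compatibility with bosonisation [1, Proposition 2.9] together from the same formula. In Section 4 we obtain the equivalence and unitarity of the fundamental representations [1, Corollary 2.4, Proposition 4.9] from one standard identity for integrals. No result proved in [1] is assumed.

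### Preliminaries

We work over $\mathbb C$, or over $\mathbb C[[t]]$ with $t^*=t$ and completed tensor products. As in [1], antipodes are taken to be invertible. Summations are implicit. The facts recalled here are standard [6].

A quasitriangular Hopf algebra $H$ has an invertible element $\mathcal R=\mathcal R^{(1)}\otimes\mathcal R^{(2)}$ with

$$(\Delta\otimes{\rm id})\mathcal R=\mathcal R_{13}\mathcal R_{23},\qquad({\rm id}\otimes\Delta)\mathcal R=\mathcal R_{13}\mathcal R_{12},\qquad\tau\circ\Delta h=\mathcal R(\Delta h)\mathcal R^{-1}.\tag{1}$$

Then $(\epsilon\otimes{\rm id})\mathcal R=({\rm id}\otimes\epsilon)\mathcal R=1$ and $(S\otimes S)\mathcal R=\mathcal R$, and $\mathcal R_{21}^{-1}$ is another quasitriangular structure. We write $\mathcal R'$ for a second copy of $\mathcal R$, $\mathcal R^{-1}=\mathcal R^{-(1)}\otimes\mathcal R^{-(2)}$, and

$$Q=\mathcal R_{21}.$$

The category of left $H$-modules has braiding $\Psi(b\otimes c)=\mathcal R^{(2)}\triangleright c\otimes\mathcal R^{(1)}\triangleright b$. A *braided group* $B$ is a Hopf algebra in this category. Its structure maps are $H$-linear, and its coproduct $\underline\Delta b=b_{\underline1}\otimes b_{\underline2}$ is an algebra map to the braided tensor product $B\underline\otimes B$, whose product is $(a\otimes b)(c\otimes d)=a\Psi(b\otimes c)d$. Its antipode obeys

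$$\underline S\circ\cdot=\cdot\circ\Psi\circ(\underline S\otimes\underline S),\qquad\underline\Delta\circ\underline S=\Psi\circ(\underline S\otimes\underline S)\circ\underline\Delta.\tag{2}$$

The *bosonisation* $B\rtimes H$ is $B\otimes H$ with $B,H$ as subalgebras and

$$hb=(h_{(1)}\triangleright b)h_{(2)},\qquad\Delta b=b_{\underline1}\mathcal R^{(2)}\otimes\mathcal R^{(1)}\triangleright b_{\underline2},\qquad\epsilon b=\underline\epsilon b.\tag{3}$$

It is an ordinary Hopf algebra containing $H$ as a sub-Hopf algebra [7, Theorem 4.1], cf. [8]. If $B$ is only a braided bialgebra then $B\rtimes H$ is a bialgebra. This construction makes no reference to ∗.

A Hopf ∗-algebra obeys $\Delta\circ*=(*\otimes*)\circ\Delta$, $\epsilon\circ*=\overline{\epsilon(\ )}$ and $*\circ S=S^{-1}\circ*$. It is *real-quasitriangular* if $\mathcal R^{*\otimes*}=\mathcal R_{21}$. A *∗-braided group* is a braided group and a ∗-algebra with

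$$\underline\Delta(b^*)=(b_{\underline2})^*\otimes(b_{\underline1})^*,\qquad\underline\epsilon(b^*)=\overline{\underline\epsilon b},\qquad\underline S(b^*)=(\underline Sb)^*,\tag{4}$$

and the action on it is *unitary* if

$$(h\triangleright b)^*=(Sh)^*\triangleright b^*.\tag{5}$$

Finally, a *quasi-∗ Hopf algebra* [1] is a Hopf algebra $A$ which is a ∗-algebra, with an invertible $\mathcal R\in A\otimes A$ obeying the first two equations of (1), $\mathcal R^{*\otimes*}=\mathcal R_{21}$, and

$$(*\otimes*)\circ\Delta\circ*=\mathcal R^{-1}(\tau\circ\Delta(\ ))\mathcal R,\qquad\epsilon\circ*=\overline{\epsilon(\ )}.\tag{6}$$

## 2 ∗-Structure of Bosonisations

We begin by rewriting the coproduct so that the action of $H$ no longer appears in it.

**Lemma 2.1** *In $(B\rtimes H)^{\otimes2}$ we have $Q(1\otimes c)=(\mathcal R^{(2)}\otimes\mathcal R^{(1)}\triangleright c)\,Q$ for all $c\in B$. Hence*

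$$(\Delta b)\,Q=(b_{\underline1}\otimes1)\,Q\,(1\otimes b_{\underline2}).\tag{7}$$

**Proof** We have

$$\mathcal R^{(2)}\otimes\mathcal R^{(1)}c=\mathcal R^{(2)}\otimes(\mathcal R^{(1)}{}_{(1)}\triangleright c)\mathcal R^{(1)}{}_{(2)}=\mathcal R^{(2)}\mathcal R'^{(2)}\otimes(\mathcal R^{(1)}\triangleright c)\mathcal R'^{(1)},$$

where the first equality is the cross relation in (3) and the second is the first axiom in (1). For (7), take $c=b_{\underline2}$ and multiply on the left by $b_{\underline1}\otimes1$. □

**Theorem 2.2** *Let $H$ be a real-quasitriangular Hopf ∗-algebra acting unitarily on a ∗-braided group $B$. Then $A=B\rtimes H$, with the element $\mathcal R$, is a quasi-∗ Hopf algebra having $B$ and $H$ as sub-∗-algebras.*

**Proof** We first recall why $A$ is a ∗-algebra. It is the free product of $B$ and $H$ modulo the relations $h_{(1)}b\,Sh_{(2)}=h\triangleright b$. With $g=(Sh)^*$ we have

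$$(h_{(1)}b\,Sh_{(2)})^*=(Sh_{(2)})^*\,b^*\,(h_{(1)})^*=g_{(1)}b^*Sg_{(2)},\qquad(h\triangleright b)^*=g\triangleright b^*.$$

So ∗ permutes these relations and descends to $A$. The axioms for $\mathcal R$ hold already in $H$, and the counit axiom holds on the generating subalgebras $B$ and $H$.

It remains to prove the coproduct axiom. Let $\dagger=\tau\circ(*\otimes*)$, an antilinear anti-automorphism of $A\otimes A$. Reality of $\mathcal R$ says that $Q^\dagger=Q$. After applying $\tau$ and replacing $x$ by $x^*$, the axiom in (6) reads

$$Q\,(\Delta x)^\dagger=\Delta(x^*)\,Q.\tag{8}$$

The $x$ obeying (8) form a subalgebra, since $x\mapsto(\Delta x)^\dagger$ and $x\mapsto\Delta(x^*)$ are both antilinear and antimultiplicative. For $x=h\in H$ we have $(\Delta h)^\dagger=\tau\circ\Delta(h^*)$, so (8) is the last axiom in (1), transposed. For $x=b\in B$,

$$Q(\Delta b)^\dagger=\big((\Delta b)Q\big)^\dagger=\big((b_{\underline2})^*\otimes1\big)\,Q\,\big(1\otimes(b_{\underline1})^*\big)=\Delta(b^*)\,Q,$$

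where the second equality is (7) read backwards, and the third is (7) for $b^*$, using (4). □

For a momentum generator, $\underline\Delta p=p\otimes1+1\otimes p$, formula (7) is $(\Delta p)Q=(p\otimes1)Q+Q(1\otimes p)$. The operation $\dagger$ exchanges the two terms and replaces $p$ by $p^*$. This is the whole mechanism for the $q$-Poincaré algebras.

The conjugate coproduct of [1, Proposition 2.3, Lemma 2.5] now comes out as a consequence.

**Corollary 2.3** *The algebra $A$ has a second Hopf algebra structure, with coproduct $\bar\Delta=(*\otimes*)\circ\Delta\circ*$ and antipode $*\circ S^{-1}\circ*$. This coproduct agrees with $\Delta$ on $H$, while*

$$\bar\Delta b=\mathcal R^{-(1)}b_{\underline2}\otimes\mathcal R^{-(2)}\triangleright b_{\underline1}.$$

**Proof** The structure is that of $A^{\rm op}$ transported by ∗. By (6) and the transpose of (7),

$$\bar\Delta b=\mathcal R^{-1}(1\otimes b_{\underline1})\,\mathcal R\,(b_{\underline2}\otimes1).$$

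Now use the first identity of Lemma 2.1 for the quasitriangular structure $\mathcal R_{21}^{-1}$. □

The proof of Theorem 2.2 can also be reversed. The map $c\otimes d\mapsto(c\otimes1)Q(1\otimes d)$ is injective on $B\otimes B$, since applying $bh\mapsto b\,\epsilon(h)$ in each factor returns $c\otimes d$. So, given reality of $\mathcal R$ and a unitary action on the ∗-algebra $B$, the coproduct axiom in (6) is *equivalent* to the one in (4).

## 3 Twisting of Bosonisations

This section does not involve ∗ and holds over any field. Let $\chi\in H\otimes H$ be an invertible counital 2-cocycle,

$$\chi_{12}(\Delta\otimes{\rm id})\chi=\chi_{23}({\rm id}\otimes\Delta)\chi.\tag{9}$$

Drinfeld's twist $H_\chi$ [9][6] has $\Delta_\chi=\chi(\Delta\ )\chi^{-1}$ and $\mathcal R_\chi=\chi_{21}\mathcal R\chi^{-1}$, so that $Q_\chi=\chi Q\chi_{21}^{-1}$. We can likewise twist $A=B\rtimes H\supset H$ to $A_\chi$.

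The first assertion below has a well-known short proof, because twisting is a braided monoidal equivalence, and a categorical argument for the second is sketched in [1]. We do not claim to improve on these arguments. Our aim is an explicit proof of both assertions without the identity in $H^{\otimes4}$ used in the computations of [1]. The isomorphism is the inverse of the one given there.

**Proposition 3.1** *Let $B$ be a braided group in $H$-modules. Let $B_\chi$ have the same unit, counit and antipode, and*

$$b\cdot_\chi c=\cdot\big(\chi^{-1}\triangleright(b\otimes c)\big),\qquad\underline\Delta_\chi b=\chi\triangleright\underline\Delta b.$$

*Then $B_\chi$ is a braided group in $H_\chi$-modules, and $B_\chi\rtimes H_\chi\cong A_\chi$ by*

$$bh\mapsto j(b)h,\qquad j(b)=(\chi^{-(1)}\triangleright b)\chi^{-(2)}.$$

*The same holds for braided bialgebras.*

**Proof** By (9), $B_\chi$ is an $H_\chi$-module algebra and coalgebra. The remaining unit and counit axioms hold because $\chi$ is counital. The antipode axioms hold because $\underline S$ is $H$-linear, so that $\chi$ and $\chi^{-1}$ cancel. We must prove the isomorphism and the multiplicativity of $\underline\Delta_\chi b=b'\otimes b''$.

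Given an algebra map $\rho:H\to M$, call a linear map $i:B\to M$ *covariant* if $\rho(h)i(b)=i(h_{(1)}\triangleright b)\rho(h_{(2)})$. Put $i^\chi(b)=i(\chi^{-(1)}\triangleright b)\rho(\chi^{-(2)})$. For covariant $i,k$, moving $\rho$ to the right and using (9) gives

$$\begin{gathered}i^\chi(b)\,k^\chi(c)=i(X^{(1)}\triangleright b)\,k(X^{(2)}\triangleright c)\,\rho(X^{(3)}),\\ X=\big(({\rm id}\otimes\Delta)\chi^{-1}\big)\chi_{23}^{-1}=\big((\Delta\otimes{\rm id})\chi^{-1}\big)\chi_{12}^{-1}.\end{gathered}\tag{10}$$

First take $M=A$, with $i,k,\rho$ the inclusions. Then (10) says that $j(b)j(c)=j(b\cdot_\chi c)$. Also, $(\Delta h)\chi^{-1}=\chi^{-1}\Delta_\chi h$ says that $j$ respects the cross relations for $H_\chi$. On $B\otimes H$ the map $bh\mapsto j(b)h$ is the action of the invertible element $\chi^{-1}$, so it is an algebra isomorphism.

Next take $M=A\otimes A$ and $\rho=\Delta$. The map $i_1(b)=b\otimes1$ is covariant. The automorphism $\sigma=Q\,\tau(\ )\,Q^{-1}$ of $M$ fixes $\Delta(H)$ pointwise, so $i_2=\sigma\circ i_1$ is covariant and $i_2^\chi=\sigma\circ i_1^\chi$. Formula (7) says that $\Delta b=i_1(b_{\underline1})i_2(b_{\underline2})$. Hence, by (10) and $H$-linearity of $\underline\Delta$,

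$$\Delta j(b)=i_1^\chi(b')\,i_2^\chi(b'').$$

To evaluate the factors, fix $b$ and put $\phi(f\otimes g\otimes h)=(f\triangleright b)g\otimes h$ for $f,g,h\in H$. Then

$$\chi\,i_1^\chi(b)=\phi\Big(\big((\Delta\otimes{\rm id})\chi\big)\big(({\rm id}\otimes\Delta)\chi^{-1}\big)\Big)=\phi(\chi_{12}^{-1}\chi_{23})=(j(b)\otimes1)\chi,$$

using the cross relations and then (9). Applying $\sigma$ gives $\chi\,i_2^\chi(b)\chi^{-1}=Q_\chi(1\otimes j(b))Q_\chi^{-1}$. Therefore

$$\big(\Delta_\chi j(b)\big)\,Q_\chi=(j(b')\otimes1)\,Q_\chi\,(1\otimes j(b'')).$$

This is (7) for the twisted data. Since Lemma 2.1 uses only the cross relations, our algebra isomorphism identifies $\Delta_\chi$ with the map

$$D(bh)=\big(b'\mathcal R_\chi^{(2)}\otimes\mathcal R_\chi^{(1)}\triangleright b''\big)\Delta_\chi h$$

prescribed by (3). In particular, $D$ is multiplicative.

Finally, let the algebra $B_\chi\rtimes H_\chi$ act on $B_\chi$ by left multiplication and $\triangleright$. Then $D(c)$ sends $1\otimes1$ to $\underline\Delta_\chi c$. Applying $D(b\cdot_\chi c)=D(b)D(c)$ to $1\otimes1$ gives

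$$\underline\Delta_\chi(b\cdot_\chi c)=b'\cdot_\chi(\mathcal R_\chi^{(2)}\triangleright c')\otimes(\mathcal R_\chi^{(1)}\triangleright b'')\cdot_\chi c'',$$

which is the braided bialgebra axiom. Our isomorphism preserves counits, so it is one of bialgebras, and hence of Hopf algebras when antipodes exist. □

## 4 Unitary Representations and Concluding Remarks

We return to the setting of Theorem 2.2. Let $C$ be a braided group with an $H$-invariant duality pairing ${\rm ev}:B\otimes C\to\mathbb C$. Of the pairing axioms we use only

$${\rm ev}(b\tilde b,c)={\rm ev}(b,c_{\underline2})\,{\rm ev}(\tilde b,c_{\underline1}),\qquad{\rm ev}(1,c)=\underline\epsilon c,\qquad{\rm ev}(\underline Sb,c)={\rm ev}(b,\underline Sc).$$

As in [1], we suppose that $C$ is a ∗-braided group under an involution $\star$ with

$$\overline{{\rm ev}(b,c)}={\rm ev}(b^*,c^\star),\qquad(h\triangleright c)^\star=S(h^*)\triangleright c^\star.\tag{11}$$

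The *conjugate fundamental* and *fundamental* representations of $A$ on $C$ both restrict to the given action of $H$, and on $B$ they are

$$b\,\bar\triangleright\,c={\rm ev}(b,c_{\underline1})c_{\underline2},\qquad b\triangleright c=\big({\rm ev}(\underline S^{-1}b,\ )\otimes{\rm id}\big)\Psi^{-1}\underline\Delta c.$$

The first is an action of $B$ by coassociativity, and respects the cross relations because ${\rm ev}$ and $\underline\Delta$ are $H$-linear. By (2), $\Psi^{-1}\underline\Delta\,\underline S=(\underline S\otimes\underline S)\underline\Delta$, so

$$x\triangleright\underline Sc=\underline S(x\,\bar\triangleright\,c)\tag{12}$$

for $x\in B$, and clearly also for $x\in H$. Hence $\triangleright$ is a representation of $A$ too, and (12) holds for all $x\in A$. This is the intertwining argument of [1, Corollary 2.4].

A *left integral* is an $H$-invariant functional $\phi$ with $c_{\underline1}\phi(c_{\underline2})=\phi(c)1$. A *right integral* is defined similarly. Any $H$-invariant $\phi$ obeys

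$$\phi\big((h\triangleright c)e\big)=\phi\big(c\,(Sh\triangleright e)\big),\qquad({\rm id}\otimes\phi)\Psi=\phi\otimes{\rm id},\qquad(\phi\otimes{\rm id})\Psi={\rm id}\otimes\phi.\tag{13}$$

By (2) and (13), composition with $\underline S^{\pm1}$ exchanges left and right integrals. By (4) and (11), so does $\phi\mapsto\bar\phi=\overline{\phi((\ )^\star)}$. The next lemma is the braided form of a classical identity; see [10] for the theory of braided integrals.

**Lemma 4.1** *If $\phi$ is a left integral then $c_{\underline1}\,\phi(c_{\underline2}\,\underline Sd)=\phi(c\,\underline Sd_{\underline1})\,d_{\underline2}$ for all $c,d\in C$.*

**Proof** In the convolution algebra of maps $C\to C\underline\otimes C$, the coproduct $\underline\Delta$ is the product of the algebra maps $d\mapsto d\otimes1$ and $d\mapsto1\otimes d$. The convolution inverse of an algebra map is its composite with $\underline S$. Hence $1\otimes\underline Sd=\underline\Delta(\underline Sd_{\underline1})(d_{\underline2}\otimes1)$. Multiply on the left by $\underline\Delta c$ and apply ${\rm id}\otimes\phi$, using (13). □

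**Proposition 4.2** *For any left integral $\phi$, the representation $\bar\triangleright$ is unitary for the sesquilinear form $\langle a,c\rangle=\phi(c\,\underline Sa^\star)$, in the sense that $\langle x^*\,\bar\triangleright\,a,c\rangle=\langle a,x\,\bar\triangleright\,c\rangle$ for all $x\in A$.*

**Proof** It is enough to check this on $H$ and $B$. On $H$ it follows from (11) and (13). For $b\in B$ put $d=a^\star$. By (4) and (11), $(b^*\,\bar\triangleright\,a)^\star=d_{\underline1}\,{\rm ev}(b,d_{\underline2})$. The assertion is therefore Lemma 4.1 evaluated against ${\rm ev}(b,\ )$. □

The forms in [1] are rewritings of this one. Let $\upsilon=(S\mathcal R^{(2)})\mathcal R^{(1)}$ and $\vartheta=\mathcal R^{(1)}S\mathcal R^{(2)}$ be Drinfeld's invertible elements, and put $\theta_\alpha(c)=\alpha\triangleright\underline S^2c$.

**Corollary 4.3** *Let $\int$ be a right integral and $\int_L$ a left integral on $C$, and put*

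$$(a,c)=\int\theta_\vartheta(a^\star)c,\qquad(a,c)^U=\int(\vartheta\triangleright\underline Sa^\star)c,\qquad(a,c)^L=\int_L\theta_\upsilon^{-1}(a^\star)c.$$

*Then for all $x\in A$,*

$$(x^*\,\bar\triangleright\,a,c)=(a,x\triangleright c),\qquad(x^*\triangleright a,c)^U=(a,x\triangleright c)^U,\qquad(x^*\triangleright a,c)^L=(a,x\,\bar\triangleright\,c)^L.$$

*Moreover, $(a,c)^L=\overline{(c,a)}$ when $\int_L=\bar{\int}\circ\theta_\upsilon$.*

**Proof** For $H$-invariant $\psi$, equations (2), (13) and $(S\otimes S)\mathcal R=\mathcal R$ give

$$\psi\big(\underline S(ce)\big)=\psi\big((\mathcal R^{(2)}\triangleright\underline Se)(\mathcal R^{(1)}\triangleright\underline Sc)\big)=\psi\big((\vartheta\triangleright\underline Se)\,\underline Sc\big)=\psi\big((\underline Se)(\upsilon\triangleright\underline Sc)\big).\tag{14}$$

Take $\phi=\int\circ\,\underline S$ in Proposition 4.2. By (14), $\langle a,c\rangle=(a,\underline Sc)=(\underline Sa,\underline Sc)^U$. The first two assertions now follow from (12).

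Every left integral can be written as $\int_L=\bar{\int}\circ\underline S^2=\bar{\int}\circ\theta_\upsilon$ for some right integral $\int$. With this choice $\int_L=\bar\phi\circ\underline S$, and (14) gives

$$(\underline Sa,c)^L=\bar\phi\Big(\underline S\big((\upsilon^{-1}\triangleright\underline S^{-1}a^\star)\,c\big)\Big)=\bar\phi\big((\underline Sc)\,a^\star\big)=\overline{\langle c,a\rangle}=\overline{(c,\underline Sa)}.$$

This proves the last assertion. The third is then the complex conjugate of the first. □

Thus the automorphisms $\theta_\vartheta,\theta_\upsilon$ in [1] record only the reordering of the product in $\phi(c\,\underline Sa^\star)$, and unitarity needs no formula for the antipode of $A$ or its square. As in [1], unitarity is meant algebraically, with no claim of positivity for these forms.
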